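# HALL CONDUCTANCE WITHOUT A SPECTRAL GAP: NEUTRAL MODES, PUDDLES AND POSITIVE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantization of the Kubo conductance of interacting lattice electrons without assuming a many-body gap. The electrons may be weakly coupled to an arbitrary neutral environment, and they may interact strongly inside compressible puddles. The error is exponentially small in the inverse temperature and in the width of the insulating region between the puddles. The same expansion proves the stability of the charge gap, and gives the Mott gap of the Hubbard model at strong coupling. An example shows that quantization can fail unless the electric field varies slowly compared with the temperature.

## 1. Introduction

Let electrons move on the discrete torus $\Lambda=(\mathbf Z/L\mathbf Z)^2$ in a magnetic field. Suppose that they are in equilibrium for a Hamiltonian $H$ at inverse temperature $\beta$. A constant vector potential $A$ changes $H$ to $H(A)$, and we write $J_j=\partial_jH(0)$ and $K_{jk}=\partial_j\partial_kH(0)$. The linear response to a uniform electric field that is switched on as $e^{\nu t}$ is given by the Kubo formula
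$$\sigma_{jk}=\frac1{\nu L^2}\Big(\langle K_{jk}\rangle-i\int_0^\infty e^{-\nu t}\langle[e^{itH}J_je^{-itH},J_k]\rangle\,dt\Big).\tag{1.1}$$
In units with $e=\hbar=1$, the Hall conductance is $\sigma_{12}$.

For independent electrons at zero temperature, with the Fermi energy in a gap, the limiting value of $2\pi\sigma_{12}$ is a Chern number [18] and a Fredholm index [1,4]. Thiang and Xia [17] derived the index for Landau levels from the Carey-Pincus principal function. Their purpose was to explain why the measured values are so precise. Such an explanation must eventually account for features of a real sample that no one-particle projection describes.

One such feature is interaction. Hastings and Michalakis [14] proved quantization on a torus, assuming a gap above a unique many-body ground state. See also [2]. Giuliani, Mastropietro and Porta [11] proved it for weak perturbations of gapped band insulators. For these the many-body gap is stable [9], and the theory now covers Hofstadter models at arbitrary flux [16]. In [13] the gap is replaced by a localization hypothesis on the interacting system.

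A real sample, however, has no many-body gap. It has phonons, and often spin waves. Along a plateau, the added electrons collect in compressible puddles [10]. Moreover, its temperature is not zero. We will allow all of these at once.

Let $h$ be a one-particle Hamiltonian with a gap at the Fermi energy, and let $\operatorname{Ch}(h)$ be its Chern number. We consider
$$H=d\Gamma(h)+H_{\rm env}+\sum_M M\otimes B_M,\tag{1.2}$$
where $M$ runs over local, charge-conserving monomials in the electron operators, and the $B_M$ are bounded operators of a neutral environment. The operator $H_{\rm env}$ is *arbitrary*. It need not be gapped, small or local. The $B_M$ are required to be small only outside a set $D$ of puddles, whose $\ell$-neighborhood must not wind around the torus. We will prove in Theorem 6.2 that
$$\Big|\sigma_{jk}-\epsilon_{jk}\frac{\operatorname{Ch}(h)}{2\pi}\Big|\le C(\beta L)^C\Big(\nu+\frac{e^{-c\beta}+e^{-c\ell}}\nu\Big),\tag{1.3}$$
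where $\epsilon_{12}=-\epsilon_{21}=1$ and $\epsilon_{11}=\epsilon_{22}=0$. The constants do not depend on the environment or on the puddles.

Put $t=\min\{\beta,\ell\}$ and $\nu=e^{-ct/2}$. Once $t$ exceeds a constant times $\log(\beta L)$, the error in (1.3) is exponentially small in $t$. In Corollary 6.3 this yields a Hall plateau in a slowly varying random potential, for every weak finite-range interaction. We know of no earlier proof of quantization for interacting electrons with an unrestricted gapless environment.

The gapless modes may also be made of the electrons themselves. In Section 7 we show that the charge gap of (1.2) is stable when there are no puddles. We then extend this fact and (1.3) to half-filled Hubbard orbitals, without solving their spin dynamics.

The starting point is that the environment never has to be expanded. We grow one fermionic cluster from the current, and bound everything else by Hölder's inequality in the full Gibbs state. The interpolation is that of Brydges, Battle and Federbush (see [6]), and Hölder's inequality was used to bound fermionic determinants in [5]. Gauge invariance then removes the contribution of each cluster, by the mechanism of Coleman and Hill [7] that also underlies [11].

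This does not finish the proof, because two different clusters can still communicate through the environment over arbitrary distances and times. Moreover, imaginary time gives direct access only to the rates $\nu\in2\pi\mathbf Z/\beta$ (compare [12]), whereas we need $\nu\ll1/\beta$. We resolve both difficulties by showing that the current is a commutator with $H$, up to an exponentially small error in a Hilbert-Schmidt norm. This is a quantitative form of Kohn's description of an insulator [15].

The limits of the result should be stated. It is perturbative outside the puddles, and it needs $\ell\ge C\log L$. Thus it does not treat a fixed short-range disorder as $L\to\infty$. It also needs $\nu$ to be small compared with the temperature. Section 8 shows that a condition of this last kind is necessary.

## 2. The model and the Kubo formula

Fix integers $m,r\ge1$ and numbers $0<\Delta\le b$. The letters $c,C$ denote positive constants that depend only on these and may change from line to line. We assume $L\ge C$ and $\beta\ge1$. We write $u\lesssim v$, or $u=O(v)$, when
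$$|u|\le C(\beta L)^Cv.$$

We use the maximum distance on $\Lambda$. Each site carries $m$ orbitals, spin included, with annihilation operators $a_{x,i}$ and number operator $N_x$. A *monomial* is a nonzero product
$$M=a^*_{x_1,i_1}\cdots a^*_{x_n,i_n}a_{y_1,j_1}\cdots a_{y_n,j_n},\qquad n\ge1,$$
whose sites are within distance $r$ of each other. We keep one of $\pm M$. Each site belongs to at most $C$ monomials, and each monomial has at most $C$ factors. For a function $\varphi$ on $\Lambda$, set
$$\nabla\varphi(M)=\sum_l\varphi(x_l)-\sum_l\varphi(y_l).$$
The *displacement* $d(M)\in\mathbf Z^2$ is the same expression for $\varphi(x)=x$, computed after lifting the sites of $M$ to nearby points of $\mathbf Z^2$.

Let $h$ be a self-adjoint operator on $\ell^2(\Lambda;\mathbf C^m)$ of range at most $r$, with $\|h\|\le b$ and no spectrum in $(-\Delta,\Delta)$. The chemical potential is included in $h$. Write $H_0=d\Gamma(h)=\sum_Mt_MM$. Let $H_{\rm env}$ and the $B_M$ act on a finite-dimensional Hilbert space, and suppose that (1.2) is self-adjoint. Interactions among the electrons correspond to scalar $B_M$.

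**Definition 2.1.** Let $r<\ell\le L$. We say that $H$ is $(\lambda,\ell)$-*admissible* if there is a set $D\subset\Lambda$ with the following properties:

(1) $\|B_M\|\le b$ for every $M$, and $\|B_M\|\le\lambda$ if $M$ has no site in $D$.

(2) The set $D^\ell=\{x:\operatorname{dist}(x,D)\le\ell\}$ contains no closed path, with steps of length at most $r$, that winds around the torus.

A monomial with no site in $D$ will be called *weak*. If $D=\emptyset$, we take $\ell=L$. We abbreviate
$$\delta=e^{-c\beta}+e^{-c\ell}.$$
Since $c$ may be decreased, $\delta^{1/2}$ is again $O(\delta)$.

The operator $H(A)$ is obtained by replacing every $M$, including those in $H_0$, by $e^{iA\cdot d(M)}M$. Let $\langle\cdot\rangle$ be the Gibbs state of $H$, with partition function $Z$, energies $E_p$ and weights $\rho_p$. For real $\nu\ne0$, define
$$R_\nu(X,Y)=\sum_{p,q}\frac{\rho_p-\rho_q}{E_q-E_p-i\nu}X_{pq}Y_{qp}.$$
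Then (1.1) reads $\nu L^2\sigma_{jk}=\langle K_{jk}\rangle-R_\nu(J_j,J_k)$. With $\dot X=i[H,X]$, we have
$$R_\nu(\dot X,Y)=-R_\nu(X,\dot Y)=-i\langle[X,Y]\rangle+\nu R_\nu(X,Y),\qquad R_\nu(X,Y)=R_{-\nu}(Y,X).\tag{2.1}$$
Also, $|\rho_p-\rho_q|\le\beta|E_p-E_q|(\rho_p+\rho_q)/2$ gives
$$|R_\nu(X,Y)|\le\beta\|X\|\|Y\|.\tag{2.2}$$

Let $h(A)$ be the twisted one-particle operator. For complex $A$ with $|A|\le c$ we have $\|h(A)-h\|\le\Delta/2$. Adding $2\pi/L$ to $A_j$ conjugates $h(A)$ by $e^{2\pi ix_j/L}$. Hence the Riesz projection $P(A)$ for the spectrum in the left half-plane is analytic and bounded in a strip $|\operatorname{Im}A|\le c$. For real $A$ it defines a vector bundle over the torus of fluxes, with Chern number
$$\operatorname{Ch}(h)=\frac1{2\pi i}\int_{[0,2\pi/L]^2}\operatorname{tr}(P[\partial_1P,\partial_2P])\,dA\in\mathbf Z.$$
This number is constant under gapped deformations of $h$. For translation-invariant $h$, the Fourier transform turns it into the integer of [18].

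**Lemma 2.2.** *Let $\theta:\Lambda\to\mathbf R^2$ satisfy $|\theta|\lesssim1$. Let $h_\theta(A)$ and $P_\theta(A)$ be the conjugates of $h(A)$ and $P(A)$ by $e^{iA\cdot\theta}$. Then at $A=0$,*
$$\operatorname{tr}(P\,\partial_jh_\theta)=O(e^{-cL}),\qquad\operatorname{tr}(P[\partial_jP_\theta,\partial_kP_\theta])=\frac{i\epsilon_{jk}L^2}{2\pi}\operatorname{Ch}(h)+O(e^{-cL}).$$

*Proof.* The functions $\operatorname{tr}(Ph)$, $\operatorname{tr}(P\theta_j)$ and $\operatorname{tr}(P[\partial_1P,\partial_2P])$ of $A$ are analytic and $O(1)$ in a strip, and have period $2\pi/L$. By the decay of their Fourier coefficients, they differ from their means by $O(e^{-cL})$, and their derivatives are $O(e^{-cL})$. It remains to note that $\operatorname{tr}(P\partial_jh_\theta)=\partial_j\operatorname{tr}(Ph)$, and that
$$\operatorname{tr}(P[\partial_1P_\theta,\partial_2P_\theta])=\operatorname{tr}(P[\partial_1P,\partial_2P])+i\partial_1\operatorname{tr}(P\theta_2)-i\partial_2\operatorname{tr}(P\theta_1).$$
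The term quadratic in $\theta$ is absent because $\operatorname{tr}[P\theta_1P,P\theta_2P]=0$. $\square$

## 3. Growing one cluster

Imaginary times lie on the circle $\mathbf T=\mathbf R/\beta\mathbf Z$. We write $Y(\tau)=e^{\tau H}Ye^{-\tau H}$. From now on, products inside an expectation are time-ordered, with representatives in an interval of length $\beta$. Hölder's inequality for Schatten norms gives
$$|\langle Y_1(\tau_1)\cdots Y_n(\tau_n)\rangle|\le\|Y_1\|\cdots\|Y_n\|\tag{3.1}$$
in the Gibbs state of any self-adjoint operator.

A *source* $F$ is an integral of formal products of environment operators at specified times. We denote by $\|F\|$ the integral of the absolute value of the coefficient times the product of the operator norms. The translate of $F$ by $\tau$ is $F(\tau)$. By (3.1), inserting $F$ in an expectation costs at most the factor $\|F\|$. Coinciding times of different factors will occur only on null sets.

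The free propagator is the kernel of $\pm e^{-\tau h}(1+e^{-\beta h})^{-1}$, $0<\tau<\beta$. Write it as a contour integral in $|\operatorname{Re}z|\ge\Delta/2$ and apply the Combes-Thomas estimate [8]. This bounds the propagator between $(x,\tau)$ and $(y,\tau')$ by
$$Ce^{-c(|x-y|+|\tau-\tau'|)},\tag{3.2}$$
where $|\tau-\tau'|$ is the distance on $\mathbf T$.

A *vertex* is a pair $(M,\tau)$. For a list $X$ of $n$ vertices $(M_l,\tau_l)$, let $\kappa(X)$ be the joint cumulant of the $M_l(\tau_l)$ in the free system $H_0$. We extend $\kappa$ linearly in each monomial. Put $|X|=n$ and $B(X)=B_{M_1}(\tau_1)\cdots B_{M_n}(\tau_n)$, and let $\operatorname{diam}$ denote diameter in space-time. We write
$$\int dX=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{M_1,\dots,M_n\ \rm weak}\int_{\mathbf T^n}d\tau_1\cdots d\tau_n.$$
The symbol $\int|dX|$ denotes the same expression with $\lambda_0^n$ in place of $(-1)^n$. Here $\lambda_0$ is a small constant, and $H$ is assumed to be $(\lambda_0,\ell)$-admissible.

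A *local sum* is an operator $Y=\sum M\otimes C_M$ with $\|C_M\|\lesssim1$. It is *remote* if $C_M=0$ whenever all sites of $M$ lie in $D^\ell$. For local sums $Y$ and $Y'$, define the sources
$$\mathcal C[Y(\tau)]=\sum_M\int dX\,\kappa((M,\tau),X)\,C_M(\tau)B(X),$$
$$\mathcal C[Y(\tau),Y'(\tau')]=\sum_{M,M'}\int dX\,\kappa((M,\tau),(M',\tau'),X)\,C_M(\tau)C'_{M'}(\tau')B(X).$$

**Proposition 3.1.** *There is a $\lambda_0>0$, depending only on $m,r,\Delta,b$, for which the following hold.*

(1) *Let $k\in\{1,2\}$, and let $t_1,\dots,t_k$ be distinct times. With $X'=((M_1,t_1),\dots,(M_k,t_k),X)$,*
$$\sum_{M_1,\dots,M_k}\int|dX|\,e^{|X|+c\operatorname{diam}X'}|\kappa(X')|\le CL^2.\tag{3.3}$$

(2) *If $Y$ is remote, $Y'$ is a local sum and $F$ is a source, then*
$$\langle Y(\tau)F\rangle=\langle\mathcal C[Y(\tau)]F\rangle+O(\delta\|F\|),\tag{3.4}$$
$$\langle Y(\tau)Y'(\tau')\rangle=\langle\mathcal C[Y(\tau)]\,Y'(\tau')\rangle+\langle\mathcal C[Y(\tau),Y'(\tau')]\rangle+O(\delta).\tag{3.5}$$
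*The error terms vanish if $D=\emptyset$.*

*Proof.* Consider the expectation of a product of monomials and a source. We will select vertices one at a time, beginning with a given one.

Adjoin auxiliary copies $a^{(1)},a^{(2)},\dots$ of the electrons. Each has the Hamiltonian $H_0$ and is coupled to nothing else. Only finitely many are needed at each step. Put $a^{(0)}=a$. For a real unit vector $u=\sum u_ie_i$, the operator $a[u]=\sum u_ia^{(i)}$ has norm one.

Suppose that $k$ vertices have been selected, and that some of their factors have been removed. Given $s_1,\dots,s_k\in[0,1]$, define
$$u^{k+1}=e_0,\qquad u^l=s_lu^{l+1}+(1-s_l^2)^{1/2}e_l.$$
Replace $a$ by $a[u^l]$ in the remaining factors of the $l$-th selected vertex. Let $E$ be the resulting expectation in the Gibbs state of the enlarged system. By (3.1), $|E|$ is at most the product of the norms of the environment factors in it.

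Expand $E$ in the Dyson series about $H_0+H_{\rm env}$ and the auxiliary Hamiltonians. This series converges absolutely in finite volume. By Wick's theorem, the parameters enter as follows. A contraction between selected vertices $l<l'$ is multiplied by $s_l\cdots s_{l'-1}$. A contraction between the $l$-th selected vertex and an unselected one is multiplied by $s_l\cdots s_k$. Now write
$$E|_{s_k=1}=E|_{s_k=0}+\int_0^1\partial_{s_k}E\,ds_k.\tag{3.6}$$

When $s_k=0$, all selected factors belong to the auxiliary copies. So the first term is a free expectation of those factors, times the *full* expectation of everything else. The latter includes the environment operators attached to the selected vertices.

The derivative in (3.6) extracts a propagator, with weight $\pm s_l\cdots s_{k-1}$, from a selected vertex $l\le k$ to a new vertex. The new vertex is either one of the given monomials, or a vertex $-\sum_M\int d\tau\,M(\tau)B_M(\tau)$ of the Dyson series. We select it, remove the two contracted factors, and resum the Dyson series. The result has the form of $E$, with $k+1$ selected vertices and $s_{k+1}=1$. We then apply (3.6) again, *unless the new vertex is a Dyson vertex that is not weak*. In that case we stop.

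After $n$ steps the extracted propagators form a tree. The weights at step $k$ add up to $q_k$, where $q_1=1$ and $q_k=1+s_{k-1}q_{k-1}$. Since
$$\int_0^1q_ke^{s_kq_k}ds_k\le e^{q_k}=e\cdot e^{s_{k-1}q_{k-1}},$$
the total weight of all trees is $\int q_1\cdots q_n\,ds\le e^n$.

For a fixed tree, we sum over monomials and integrate over times from the leaves inward, using (3.2). Each weak Dyson vertex contributes at most $C\lambda_0$. A vertex whose time is fixed, or a stopping vertex, contributes at most $C$ times the bound on its coefficients. These bounds hold with half of the decay in (3.2) to spare. Hence the expansion converges, and the remainder tends to zero, if $\lambda_0$ is small.

Apply the same procedure first to a fixed list of vertices in the free system, where there are no Dyson vertices. It expresses the free moment as a sum over subsets containing the first vertex. Each term is a tree sum for the subset, taken over all orders of selection, times the moment of the complement. This recursion characterizes cumulants. So the tree sum equals $\kappa$.

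To obtain (3.3), note that the $n!$ orders of the vertices of $X$ cancel the factor $1/n!$. A second marked vertex has $n+1$ possible places in the order. The diameter is at most the length of the tree plus $C(n+2)$, so the spare decay pays for $e^{c\operatorname{diam}X'}$. The sum over $M_1$ gives $CL^2$.

For (2), begin with a monomial of $Y$. Symmetrizing over the Dyson vertices, we see that the terms with $s_k=0$ add up to the main terms of (3.4) and (3.5). The two terms of (3.5) arise according to whether the monomial of $Y'$ has been selected. In a stopped term, the tree joins a monomial of $Y$ to $D$. As $Y$ is remote, these are at distance at least $\ell-r$. The spare decay shows that the stopped terms contribute $O(e^{-c\ell})$, times $\|F\|$ in (3.4). $\square$

We will use (3.3) repeatedly in the following form. Sums of cumulants with polynomial weights are $O(1)$, and they are $O(e^{-ct})$ when restricted to lists of diameter at least $t$.

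## 4. Gauge invariance

We first move the vector potential away from the puddles. By Definition 2.1(2), there is a map $x\mapsto\hat x$ from $D^\ell$ to $\mathbf Z^2$, with $|\hat x|\lesssim1$, such that $\hat x-\hat y$ is the shortest representative of $x-y$ whenever $|x-y|\le r$. Define $\theta(x)=-\hat x$ on $D^\ell$ and $\theta=0$ elsewhere. Put
$$\tilde d=d+\nabla\theta,\qquad\Theta_j=\sum_x\theta_j(x)N_x.$$
Then $\tilde d(M)=0$ if $M$ lies in $D^\ell$. Twisting $H$ by $\tilde d$ instead of $d$ gives $e^{iA\cdot\Theta}H(A)e^{-iA\cdot\Theta}$. Its derivatives $\tilde J_j$ and $\tilde K_{jk}$ at $A=0$ are remote local sums. Let $J_j^0=\sum i\tilde d_j(M)t_MM$ be the part of $\tilde J_j$ that comes from $H_0$.

For a nonempty list $X$, define a measure on $\mathbf T$ by
$$w_j(X;d\tau)=i\sum_l\tilde d_j(M_l)\,\kappa(X)\,\delta_{\tau_l}(d\tau)-\kappa((J_j^0,\tau),X)\,d\tau.$$
Here $\delta_{\tau_l}$ is a point mass. We extend $w_j$ linearly in the monomials of $X$. For any list $X$, define
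$$w_{jk}(X;d\tau,d\tau')=i\sum_l\tilde d_k(M_l)\,\delta_{\tau_l}(d\tau')\,w_j(X;d\tau)-w_j(((J_k^0,\tau'),X);d\tau)\,d\tau'.$$
These are the first two variations of $\kappa(X)$ under a time-dependent vector potential. Writing out the second formula shows that $w_{jk}$ is symmetric under $(j,\tau)\leftrightarrow(k,\tau')$.

Split each current into $J^0$ and its interaction terms, and absorb an interaction term into the list $X$. All such terms are weak. Since they can occupy any position in the list, we obtain
$$\mathcal C[\tilde J_j(\tau)]\,d\tau=\kappa(J_j^0)\,d\tau-\int_{X\ne\emptyset}dX\,w_j(X;d\tau)B(X),\tag{4.1}$$
$$\mathcal C[\tilde J_j(\tau),\tilde J_k(\tau')]\,d\tau\,d\tau'-\mathcal C[\tilde K_{jk}(\tau')]\,\delta_{\tau'}(d\tau)\,d\tau'=\int dX\,w_{jk}(X;d\tau,d\tau')B(X).\tag{4.2}$$

**Lemma 4.1.** *For every time $t$,*
$$\sum_M\int|dX|\,(1+|X|)\,|w_j(((M,t),X);\mathbf T)|\lesssim e^{-cL}.$$

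*Proof.* Let $X'=((M,t),X)$. For a real function $\varphi$ on $\Lambda$, conjugate both $H_0$ and the monomials of $X'$ by $e^{is\sum\varphi(x)N_x}$. This does not change $\kappa(X')$. Differentiating at $s=0$ gives
$$\sum_l\nabla\varphi(M_l)\,\kappa(X')=\sum_{M'}\nabla\varphi(M')\,t_{M'}\int_{\mathbf T}\kappa((M',\tau),X')\,d\tau,$$
where $l$ runs over the vertices of $X'$. Thus the total mass $w_j(X';\mathbf T)$ is unchanged if $\tilde d_j$ is replaced by $\tilde d_j+\nabla\varphi$.

Fix a site $x_0$ of $M$. Let $\varphi(x)=-\theta_j(x)-(x-x_0)_j$, where $x-x_0$ is a shortest representative. Then $\tilde d_j+\nabla\varphi$ is $O(1)$, and it vanishes on all monomials within distance $L/4$ of $x_0$. Only lists of diameter at least $L/4$ remain, and (3.3) applies. $\square$

**Proposition 4.2.** *With all integrals taken over $(-\beta/2,\beta/2)$, we have*
$$\int\langle\mathcal C[\tilde J_j(\tau),\Theta_k(0)]\rangle\,d\tau=O(\delta),\tag{4.3}$$
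$$\int\langle\mathcal C[\tilde J_j(\tau),\tilde J_k(0)]\rangle\,d\tau=\langle\tilde K_{jk}\rangle+O(\delta),\tag{4.4}$$
$$\int\tau\,\langle\mathcal C[\tilde J_j(\tau),\tilde J_k(0)]\rangle\,d\tau=\frac{i\epsilon_{jk}L^2}{2\pi}\operatorname{Ch}(h)+O(\delta).\tag{4.5}$$

*Proof.* The monomials of $\Theta_k$ have zero displacement. So the left-hand side of (4.3) is
$$-\int dX\,w_j(((\Theta_k,0),X);\mathbf T)\,\langle B(X)\rangle,$$
which is $O(\delta)$ by Lemma 4.1 and (3.1).

The same lemma shows that the marginal $w_{jk}(X;\mathbf T,d\tau')$ has total variation $O(\delta)$ after integration against $|dX|$. By symmetry, so does the other marginal. Take the expectation of (4.2), integrate over both times and divide by $\beta$. Time-translation invariance and (3.4) give (4.4).

Let $[\tau]$ be the representative of $\tau$ in $(-\beta/2,\beta/2]$. In the same way, the left-hand side of (4.5) equals
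$$\frac1\beta\int dX\,\langle B(X)\rangle\iint[\tau-\tau']\,w_{jk}(X;d\tau,d\tau').$$
If $X\neq\emptyset$, then $[\tau-\tau']=[\tau-\tau_1]-[\tau'-\tau_1]$, unless $\tau$ or $\tau'$ is at distance at least $\beta/4$ from $\tau_1$. The exceptional set contributes $O(\delta)$ by (3.3). Each of the other two terms involves only a marginal of $w_{jk}$, and is therefore $O(\delta)$.

There remains the empty list. Put $f(h)=(1+e^{\beta h})^{-1}$ and $v_j=\partial_jh_\theta(0)$. For $0<\tau\le\beta/2$,
$$\kappa((J_j^0,\tau),(J_k^0,0))=\operatorname{tr}\big(e^{\tau h}f(h)v_je^{-\tau h}(1-f(h))v_k\big).$$
Up to $O(e^{-c\beta})$, we may replace $f(h)$ by $P$ and extend the integral over $\tau$ to $(0,\infty)$. In an eigenbasis of $h$, the integral with weight $\tau$ is then
$$\sum_{\varepsilon_p<0<\varepsilon_q}\frac{(v_j)_{pq}(v_k)_{qp}}{(\varepsilon_q-\varepsilon_p)^2}=\operatorname{tr}(P\,\partial_jP_\theta\,\partial_kP_\theta).$$
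Negative times give the same expression with $j,k$ exchanged and the opposite sign. Now apply Lemma 2.2. $\square$

## 5. The current as a time derivative

Let $\int^0dX$ denote integration over nonempty lists with $\tau_1=0$. Write $X+s$ for the list translated by $s$ in time. Then (4.1) takes the form
$$\mathcal C[\tilde J_j(0)]=\kappa(J_j^0)-\int^0dX\int w_j(X;d\tau)\,B(X-\tau).$$
Let $\chi$ be the indicator of the event that $\tau$ and all times of $X$ lie in $(-\beta/8,\beta/8)$. Define the sources
$$\Pi_j=-\int^0dX\int\chi\,w_j(X;d\tau)\int_0^{-\tau}B(X+s)\,ds,$$
$$\Pi_j'=-\int^0dX\int\chi\,w_j(X;d\tau)\,\big(B(X-\tau)-B(X)\big).$$
Both are supported at times in $(-\beta/4,\beta/4)$, and both have norm $O(1)$. By construction,
$$\Pi_j(t_2)-\Pi_j(t_1)=\int_{t_1}^{t_2}\Pi_j'(t)\,dt.\tag{5.1}$$
One may think of $\Pi_j$ as the polarization carried by the clusters.

**Lemma 5.1.** *We have $\|\mathcal C[\tilde J_j(0)]-\Pi_j'\|\lesssim\delta$.*

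*Proof.* By (3.3), removing $\chi$ costs $O(\delta)$. The difference then becomes
$$\kappa(J_j^0)-\int^0dX\,w_j(X;\mathbf T)B(X).$$
The first term is $\operatorname{tr}(f(h)v_j)$, which is $O(\delta)$ by Lemma 2.2. The second is $O(\delta)$ by Lemma 4.1. $\square$

We now convert this into a statement about operators. For a source $F$ supported in $(-\beta/4,\beta/4)$, or for an operator $F$ placed at time zero, put
$$\widehat F=Z^{-1/2}e^{-\beta H/4}\,F\,e^{-\beta H/4},$$
where $F$ is evaluated as a time-ordered product. The exponentials in this expression have total time $\beta/2$. Hence Hölder's inequality bounds the Hilbert-Schmidt norm by $\|\widehat F\|_2\le\|F\|$. Moreover,
$$\operatorname{tr}(\widehat F\,\widehat G)=\langle F(\beta/2)\,G\rangle.\tag{5.2}$$
Let $\mathcal L=[H,\cdot\,]$, which is self-adjoint on the Hilbert-Schmidt operators. Write $p_j=\widehat{\Pi_j}$, and let $I_j$ be $\widehat F$ for $F=\tilde J_j$. By (5.1), $\widehat{\Pi'_j}=\mathcal Lp_j$.

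**Proposition 5.2.** *We have $\|p_j\|_2\lesssim1$ and $\|I_j-\mathcal Lp_j\|_2\lesssim\delta$.*

*Proof.* The first bound follows from $\|\Pi_j\|\lesssim1$. Put $\eta=\mathcal Lp_j$. By (5.2), (3.4) and Lemma 5.1,
$$\operatorname{tr}((I_j-\eta)\widehat F)=O(\delta\|F\|)$$
for every source $F$ supported in $(-\beta/4,\beta/4)$. Reversing the times in $\Pi_j'$ and taking adjoints gives such a source with $\widehat F=\eta^*$. Thus $\operatorname{tr}((I_j-\eta)\eta^*)=O(\delta)$.

Next apply (3.5) to $\langle\tilde J_j(\beta/2)\tilde J_j(0)\rangle$. A cluster containing both currents has diameter at least $\beta/2$, so these clusters contribute $O(\delta)$. Therefore $\operatorname{tr}((I_j-\eta)I_j)=O(\delta)$. Since $I_j$ is self-adjoint, subtracting the two estimates gives $\|I_j-\eta\|_2^2\lesssim\delta$. $\square$

## 6. Hall conductance and Chern number

The next identity is valid whether or not $\nu\in2\pi\mathbf Z/\beta$.

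**Lemma 6.1.** *For operators $X,Y$ and real $\nu\ne0$,*
$$R_\nu(X,Y)=\int_{-\beta/2}^{\beta/2}e^{i\nu\tau}\langle X(\tau)Y\rangle\,d\tau-2i\sin(\beta\nu/2)\operatorname{tr}\big(((\mathcal L+i\nu)^{-1}\widehat X)\,\widehat Y\big).$$

*Proof.* Put $\omega=E_q-E_p$. For $0<\tau<\beta$, the $(p,q)$ term of $\langle X(\tau)Y\rangle$ is $(\rho_p\rho_q)^{1/2}X_{pq}Y_{qp}e^{\omega(\beta/2-\tau)}$. Extended periodically and integrated against $e^{i\nu\tau}$, the last factor gives
$$\frac{2\sinh(\beta\omega/2)-2i\sin(\beta\nu/2)}{\omega-i\nu}.$$
Now use $\rho_p-\rho_q=2(\rho_p\rho_q)^{1/2}\sinh(\beta\omega/2)$, and the fact that $\mathcal L$ multiplies the $(p,q)$ entry by $-\omega$. $\square$

**Theorem 6.2.** *There are positive $\lambda_0,c,C$, depending only on $m,r,\Delta,b$, with the following property. If $L\ge C$, $\beta\ge1$, $0<\nu\le1$ and $H$ is $(\lambda_0,\ell)$-admissible, then for $j,k\in\{1,2\}$,*
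$$\Big|\sigma_{jk}-\epsilon_{jk}\frac{\operatorname{Ch}(h)}{2\pi}\Big|\le C(\beta L)^C\Big(\nu+\frac{e^{-c\beta}+e^{-c\ell}}\nu\Big).$$

*Proof.* Let $Y$ be $\tilde J_k$ or $\Theta_k$, and for the moment allow $0<|\nu|\le1$. Put
$$u(\tau)=\langle\Pi_j(\tau)Y(0)\rangle,\qquad G(\tau)=\langle\mathcal C[\tilde J_j(\tau),Y(0)]\rangle.$$
By (5.1), the function $u$ is periodic and absolutely continuous. By (3.5) and Lemma 5.1,
$$\langle\tilde J_j(\tau)Y(0)\rangle=u'(\tau)+G(\tau)+O(\delta).$$
Expand $e^{i\nu\tau}=1+i\nu\tau+O(\nu^2)$ and integrate by parts. The integral in Lemma 6.1, with $X=\tilde J_j$, becomes
$$\int(1+i\nu\tau)G\,d\tau+i\beta\nu\,u(\beta/2)-i\nu\int u\,d\tau+O(\nu^2+\delta).$$

On the other hand, Proposition 5.2 gives
$$(\mathcal L+i\nu)^{-1}I_j=p_j-i\nu(\mathcal L+i\nu)^{-1}p_j+O(\delta/|\nu|)$$
in Hilbert-Schmidt norm. By (5.2), $\operatorname{tr}(p_j\widehat Y)=u(\beta/2)$. So the two terms containing $u(\beta/2)$ cancel, up to $O(|\nu|^3)$, and
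$$R_\nu(\tilde J_j,Y)=\int(1+i\nu\tau)G\,d\tau-i\nu\int u\,d\tau-\beta\nu^2\operatorname{tr}\big(((\mathcal L+i\nu)^{-1}p_j)\widehat Y\big)+O(\nu^2+\delta).\tag{6.1}$$

First take $Y=\Theta_k$. The trace in (6.1) is $O(1/|\nu|)$. Thus (4.3) yields
$$R_\nu(\tilde J_j,\Theta_k)=O(|\nu|+\delta).\tag{6.2}$$

Next take $Y=\tilde J_k$. By time-translation invariance, (3.4), Lemma 5.1 and (5.1),
$$\int u\,d\tau=\int\langle\Pi_j\,\Pi_k'(-\tau)\rangle\,d\tau+O(\delta)=O(\delta).$$
We also have $\widehat Y=\mathcal Lp_k+O(\delta)$, so the trace in (6.1) is $O(1+\delta/|\nu|)$. Combining (6.1) with (4.4) and (4.5), we find that
$$\langle\tilde K_{jk}\rangle-R_\nu(\tilde J_j,\tilde J_k)=\nu L^2\epsilon_{jk}\frac{\operatorname{Ch}(h)}{2\pi}+O(\nu^2+\delta).\tag{6.3}$$

It remains to undo the change of gauge. We have
$$J_j=\tilde J_j+\dot\Theta_j,\qquad K_{jk}=\tilde K_{jk}-i[\Theta_j,J_k]-i[\Theta_k,\tilde J_j].$$
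Using (2.1) and $[\Theta_j,\Theta_k]=0$, we obtain
$$\begin{aligned}\nu L^2\sigma_{jk}={}&\langle\tilde K_{jk}\rangle-R_\nu(\tilde J_j,\tilde J_k)\\&+\nu R_\nu(\tilde J_j,\Theta_k)-\nu R_{-\nu}(\tilde J_k,\Theta_j)+\nu^2R_\nu(\Theta_j,\Theta_k).\end{aligned}\tag{6.4}$$
By (6.2) and (2.2), the second line is $O(\nu^2+\delta)$. The theorem now follows from (6.3). $\square$

**Remark.** The theorem extends to infinite-dimensional environments with $\operatorname{tr}e^{-\beta H_{\rm env}}<\infty$. Compress $H$ to increasing finite-dimensional spectral subspaces of $H_{\rm env}$. The couplings converge strongly and boundedly. By the Dyson series, the Gibbs states converge in trace norm and the time evolutions converge strongly. Hence (1.1) converges, while the constants stay fixed. This covers phonons of arbitrarily low frequency, provided that the couplings are bounded functions of the displacements.

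We now produce a plateau. Let $h_0$ be translation invariant of range at most $r$, and suppose that its Bloch matrices have no spectrum in $(-3\Delta,3\Delta)$. A Hofstadter Hamiltonian at rational flux is an example, after a shift of energy and an enlargement of the unit cell. Let $v$ be a random potential with $\|h_0\|+|v|+\Delta\le b$. Tile $\Lambda$ by squares of side $\ell$, where $r<\ell\le L/20$ and $\ell$ divides $L$. Call a square *bad* if $|v|>\Delta$ somewhere in it.

**Corollary 6.3.** *Suppose that the squares are bad independently, each with probability at most $1/300$. Then, with probability at least $1-(L/\ell)^2e^{-L/(10\ell)}$, the following holds. For every $\mu\in[-\Delta,\Delta]$, every environment and all $\|B_M\|\le\lambda_0$, the Hamiltonian*
$$H=d\Gamma(h_0+v-\mu)+H_{\rm env}+\sum_MM\otimes B_M$$
*satisfies* (1.3), *with $\operatorname{Ch}(h_0)$ in place of $\operatorname{Ch}(h)$.*

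*Proof.* We may assume $\lambda_0\le\Delta$. Let $D$ be the union of the bad squares, and put $h=h_0+v\chi_{\Lambda\setminus D}-\mu$. Then $h$ has no spectrum in $(-\Delta,\Delta)$, and $\operatorname{Ch}(h)=\operatorname{Ch}(h_0)$ by linear deformation. We absorb $v\chi_D$ into the $B_M$.

A winding path in $D^\ell$ produces a chain of $n=\lceil L/(10\ell)\rceil$ distinct bad squares, with consecutive ones at most four steps apart. The probability that such a chain exists is at most $(L/\ell)^2(81/300)^n$. In its absence, Theorem 6.2 applies. $\square$

**Remark.** The electron density can vary along this plateau. Let $v$ be constant on each square, with i.i.d. values whose law has a positive density on $[-\|h_0\|-2\Delta,\|h_0\|+2\Delta]$. As $\ell\to\infty$, the mean integrated density of states of $h_0+v$ tends to that of $h_0$ averaged over the shift $v$. This limit is strictly increasing on $[-\Delta,\Delta]$. Couplings of size $\lambda$ change the pressure per site by at most $C\lambda$. By convexity in $\mu$, the mean density of the interacting system increases by a fixed positive amount across the plateau when $\lambda$ is small and $\ell,\beta$ are large.

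## 7. Charge gap and Mott insulators

Let $N=\sum_xN_x$, and let $E(n)$ be the lowest eigenvalue of $H$ in the sector $N=n$. Although $H$ may have neutral excitations of arbitrarily small energy, it has no such charged ones when $D=\emptyset$.

**Theorem 7.1.** *Let $n_0=\operatorname{rank}P$. If $\lambda_0$ is small enough and $\|B_M\|\le\lambda_0$ for every $M$, then*
$$E(n)\ge E(n_0)+\tfrac12\Delta\,|n-n_0|\qquad\text{for all }n.$$

*Proof.* Apply Proposition 3.1 to $H-\mu N$, where $|\mu|\le\Delta/2$, with $\Delta/2$ and $2b$ in place of $\Delta$ and $b$. Then (3.4) is exact, and
$$\langle N\rangle=\operatorname{tr}f(h-\mu)+\int_{X\ne\emptyset}dX\,\kappa((N,0),X)\,\langle B(X)\rangle.$$
Since $N$ commutes with $H_0$ and with every monomial, $\kappa((N,\tau),X)$ does not depend on $\tau$. So we may move $N$ to time $\tau_1+\beta/2$. By (3.3), $\langle N\rangle=n_0+O(e^{-c\beta})$.

Let $\beta\to\infty$ at fixed $L$. For all but finitely many $\mu$, the function $E(n)-\mu n$ has a unique minimizer, and we have just shown that it is $n_0$. By continuity, $n_0$ is also a minimizer at $\mu=\pm\Delta/2$. $\square$

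We can use these results for systems in which the neutral modes are electron spins. Adjoin to each site two orbitals $f_{x,\uparrow},f_{x,\downarrow}$, with total occupation $N_x^f$. Consider
$$H=d\Gamma(h)+U\sum_x(N_x^f-1)^2+H_{\rm env}+\sum_MM\otimes B_M,\qquad\Delta\le U\le b.\tag{7.1}$$
Here $h$ acts on the original orbitals, while the monomials may involve all orbitals. This includes the periodic Anderson model with Chern-insulating conduction electrons. If the original orbitals are omitted, it includes the Hubbard model at strong coupling.

**Theorem 7.2.** *There is a $\lambda_1>0$, depending only on $m,r,\Delta,b$, such that if all $\|B_M\|\le\lambda_1$, then* (7.1) *satisfies* (1.3) *with $\ell=L$. It also satisfies the conclusion of Theorem* 7.1 *with $n_0=\operatorname{rank}P+L^2$.*

*Proof.* We use auxiliary particles, in the spirit of [3]. Replace the $f$-orbitals at $x$ by two spinless orbitals $g_+,g_-$, of energies $U,-U$, and by an environment spin. Embed the four original states by
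$$f_s^*|0\rangle\mapsto g_-^*|0\rangle\otimes|s\rangle,\qquad|0\rangle\mapsto|0\rangle\otimes|{\uparrow}\rangle,\qquad f_\uparrow^*f_\downarrow^*|0\rangle\mapsto g_+^*g_-^*|0\rangle\otimes|{\uparrow}\rangle.$$
This isometry preserves particle number. It intertwines $U(N_x^f-1)^2$ with $U(g_+^*g_+-g_-^*g_-+1)$. Let $Q_x$ be the projection onto the four states outside its range. Each of them has energy at least $U$.

Conjugate each term $M\otimes B_M$ by the isometries at the sites where it involves $f$. Up to a constant, we obtain a Hamiltonian $H'$ of the form (1.2). Its one-particle part is $h\oplus U\oplus(-U)$, and its couplings are at most $C\lambda_1$. So Theorems 6.2 and 7.1 apply to $H'$. The operators $H'(A)$ commute with every $Q_x$, and their restriction to the sector in which all $Q_x$ vanish is $H(A)$.

The coupling terms that involve $f_x$ vanish on the range of $Q_x$, and their total norm is at most $C\lambda_1$. Let $H''$ be $H'$ with these terms deleted. Then
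$$\operatorname{tr}(Q_xe^{-\beta H'})=\operatorname{tr}(Q_xe^{-\beta H''})\le2e^{-\beta U}\operatorname{tr}e^{-\beta H''}\le2e^{-\beta(U-C\lambda_1)}\operatorname{tr}e^{-\beta H'}.$$
Hence the other sectors have total Gibbs weight $O(e^{-c\beta})$.

The quantity $\nu L^2\sigma_{jk}$ for $H'$ is the average of its values in the sectors. By (2.2), each of these values is $O(1)$. This proves (1.3) for $H$. Letting $\beta\to\infty$, we also see that the ground states of $H'$ lie in the physical sector. So the charge gap of $H'$ passes to $H$. $\square$

## 8. An example without quantization

One might expect a charge gap alone to force quantization. In that case (1.3) would have a version in which the error tends to zero with $\nu$, uniformly in large $\beta$ and in the environment. We show that there is no such version.

For each $x$, take an orbital $s$ at $x$ of energy $-1$. Take three orbitals $g_1,g_2,g_3$ of energy $1$, located at $x+e_1$, $x+e_2$ and $x$. Together with one environment spin, these form a cell. Different cells use different orbitals and do not interact. The operator $h$ is diagonal, so $\operatorname{Ch}(h)=0$.

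With $\sigma^x,\sigma^y,\sigma^z$ the Pauli matrices, put
$$F_1=\tfrac14(1+\sigma^x),\qquad F_2=\tfrac14(1+\sigma^y),\qquad F_3=1-F_1-F_2.$$
These are non-negative. In each cell, add the terms
$$\lambda\sum_{i=1}^3(g_i^*s+s^*g_i)\otimes F_i^{1/2}+\varepsilon\sigma^z,$$
where $\lambda\neq0$ is small and fixed. Theorem 7.1 applies for every $\varepsilon$.

At $\varepsilon=0$, the lowest level of a cell is the doublet
$$\psi(\xi)=\cos\alpha\ s^*|0\rangle\otimes\xi-\sin\alpha\sum_ig_i^*|0\rangle\otimes F_i^{1/2}\xi,\qquad\xi\in\mathbf C^2,$$
where $\tan2\alpha=\lambda$. The compression of $\sigma^z$ to the doublet is $\sigma^z$ up to an error of order $\lambda^2$. So a small $\varepsilon>0$ selects a unit vector $\xi$ in which the expectation of $\sigma^z$ is $-1+o(1)$ as $\lambda\to0$.

Within a cell, the vector potential acts by conjugation with $e^{iA\cdot X}$, where $X_j=g_j^*g_j$. The identity (6.4), with $\tilde J=\tilde K=0$, therefore gives
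$$\sigma_{12}=\nu R_\nu(X_1,X_2),$$
computed in one cell. In particular, $\sigma_{12}$ does not depend on $L$. The compression of $X_j$ to the doublet is $\sin^2\alpha\,F_j$, and $i[F_1,F_2]=-\sigma^z/8$. Consequently,
$$\lim_{\nu\to0}\ \lim_{\varepsilon\to0^+}\ \lim_{\beta\to\infty}\sigma_{12}=\sin^4\alpha\,\langle\xi,i[F_1,F_2]\xi\rangle=\frac{\lambda^4}{128}(1+o(1)).$$
This is not an integer multiple of $1/2\pi$. A polarized neutral mode whose frequency is below $\nu$ thus spoils quantization. In Theorem 6.2, temperature prevents such modes from being polarized.

Our estimates leave open the thermodynamic limit at a fixed correlation length of the disorder.

**Problem 8.1.** Let $v$ be independent from site to site, with a fixed law whose support closes the gap. Let the interaction be a fixed weak Hubbard repulsion. Is there an interval of $\mu$ on which $2\pi\sigma_{12}\to\operatorname{Ch}(h_0)$ as $L\to\infty$, for suitable $\beta\to\infty$ and $\nu\to0$?

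## Data availability

This work involves no data.
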